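# A direct proof of the Ivanov–Papadopoulos vanishing theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov and Papadopoulos proved vanishing theorems for the plurigenera and the holomorphic forms of a compact Hermitian manifold, under hypotheses on the Bismut connection. We prove both at once by computing the Laplacian of the squared length of a coordinate vector field. The proof uses no Chern curvature, Bianchi identity, Lee form or Gauduchon metric. Its only global input is the maximum principle.

## 1. The theorem

Let $(M,J,g)$ be a compact connected Hermitian manifold of complex dimension $n$. Put $\omega=g(J\cdot,\cdot)$ and $T=d\omega(J\cdot,J\cdot,J\cdot)$. Let $\nabla^g$ be the Levi-Civita connection, $D$ the Chern connection and $C$ the torsion of $D$. The Bismut connection is defined by
$$g(\nabla_uv,w)=g(\nabla^g_uv,w)+\tfrac12T(u,v,w).$$
It preserves $g$ and $J$. Write $R(u,v,w,z)=g(([\nabla_u,\nabla_v]-\nabla_{[u,v]})w,z)$.

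Following [IP], with sums over a real orthonormal basis, set
$$\rho(u,v)=\tfrac12\sum_jR(u,v,e_j,Je_j),\qquad \lambda(u,v)=\sum_j dT(u,v,e_j,Je_j),$$
$$q(v)=\rho(Jv,v)+\sum_j|C(v,e_j)|^2-\tfrac14\lambda(Jv,v).$$
Since $\rho(Jv,v)=\rho^{1,1}(Jv,v)$, this is the quadratic form $\langle\langle v,v\rangle\rangle$ of [IP]. It is $J$-invariant. Let $q_1\le\dots\le q_n$ be its eigenvalues as a Hermitian form, and put
$$\sigma_p=q_1+\dots+q_p .$$
The real trace of $q$ is $2\sigma_n=b+|C|^2-\frac12h$, where $b=\sum_j\rho(Je_j,e_j)$ and $2h=\sum_j\lambda(Je_j,e_j)$.

**Theorem 1.** *Let $1\le p\le n$ and $m\ge1$. If $\sigma_p\ge0$ on $M$, then every holomorphic section of $(\Lambda^{p,0}M)^{\otimes m}$ is $D$-parallel. If also $\sigma_p>0$ at some point, then every such section is zero.*

This contains both main vanishing theorems of [IP].

* **[IP, Theorem 4.1].** If $b+|C|^2-\frac12h>0$, then all plurigenera vanish. Take $p=n$.
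* **[IP, Theorem 4.3].** If $q\ge0$, then all holomorphic $p$-forms, $1\le p\le n$, are $D$-parallel. If also $q$ is positive definite at one point, then they vanish. Take $m=1$.

It also gives the application to string backgrounds [IP, Corollary 4.2(i)]. Suppose that $\nabla$ has restricted holonomy in $SU(n)$, that is $\rho=0$, and that $\lambda=0$. Then $q\ge0$ and $2\sigma_n=|C|^2$. So all plurigenera vanish unless $g$ is Kähler.

## 2. Earlier proofs, and what is new

The proof in [IP] first identifies $q$ with the mean curvature of the Chern connection [IP, Proposition 3.3]. That step combines three identities:

1. an expression for $\partial\bar\partial\omega$ in covariant derivatives of $C$;
2. a trace of the first Bianchi identity of $D$;
3. the Alexandrov–Ivanov formula [AI] comparing the two Ricci forms through the Lee form.

Theorem 4.3 is then deduced from the vanishing theorem of Kobayashi–Wu and Gauduchon [KW, G1]. Theorem 4.1 is deduced from the existence of Gauduchon metrics, a conformal change formula and Gauduchon's plurigenera theorem [G2]. Alexandrov and Ivanov had used the plurigenera theorem in the same way under the hypothesis $b\ge0$.

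The closest later treatment I know is Ye's [Y, §4], whose results on the Bismut Ricci form assume $dT=0$. It quotes the curvature comparison from Streets and Tian [ST], and then applies the Chern Bochner formula and the maximum principle. For $dT=0$, the Bismut curvature has also been identified with a Chern curvature on a holomorphic Courant algebroid [Bi, GJS].

**What is new here is the proof.** The curvature comparison, with its three ingredients, is replaced by the subtraction of two formulas, (5) and (6) below. Both are read off from the definitions. The point is to evaluate on the four coordinate fields $X,\bar X,Y,\bar Y$ before taking any trace. Then $R$ and $\frac12dT$ contain the same second derivatives of the metric except for one, and that one is the term the maximum principle needs.

Beyond the basic properties of the connections, the proof quotes two textbook facts.

* **Straightening.** A holomorphic vector field that is nonzero at a point equals $\partial/\partial z^1$ in some holomorphic chart around that point.
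* **Hopf's maximum principle** [GT, Theorem 3.5]. Let $L=g^{j\bar k}\partial_j\partial_{\bar k}$. A smooth real function $f$ with $Lf\ge0$ on a compact connected manifold is constant.

The use of the maximum principle on $|s|^2$ is Bochner's method, as in [KW]. The coordinate formulas for $\nabla$ are known; see [LY, §2]. The exchange of $X$ and $Y$ is a relative of Bismut's pair symmetry [Bi, Theorem 1.6]. I claim no novelty for the slight extra generality of Theorem 1, which also follows from [IP, Proposition 3.3] and the classical Bochner formula.

## 3. Proof of Theorem 1

Extend all tensors complex-linearly. For vectors of type $(1,0)$ write $\langle X,Y\rangle=g(X,\bar Y)$.

We first write $q$ in complex notation. Identify a real vector $v$ with $X=(v-iJv)/\sqrt2$, and let $Y_k=(e_k-iJe_k)/\sqrt2$, $1\le k\le n$, be a unitary basis. Every 2-form $\beta$ satisfies $\beta(X,\bar X)=i\beta(v,Jv)$. Since $C$ is $J$-bilinear, $|C(X,Y_k)|^2=|C(v,e_k)|^2+|C(v,Je_k)|^2$. So the definition of $q$ reads
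$$q(X)=\sum_{k=1}^n\Big[(R-\tfrac12dT)(X,\bar X,Y_k,\bar Y_k)+|C(X,Y_k)|^2\Big].\tag{1}$$
For a holomorphic tensor field $s$ we have $D^{0,1}s=0$, so $|Ds|^2=\sum_k|D_{Y_k}s|^2$.

**Lemma.** *A local holomorphic vector field $X$ without zeros satisfies*
$$L|X|^2=|DX|^2-q(X).$$

*Proof.* Choose a holomorphic chart in which $X$ has constant coefficients. Let $Y,Z$ also be $(1,0)$-fields with constant coefficients. These fields and their conjugates all commute.

We have $\langle D_XY,Z\rangle=X\langle Y,Z\rangle$ and $\omega(Y,\bar Z)=i\langle Y,Z\rangle$. Hence
$$\langle C(X,Y),Z\rangle=X\langle Y,Z\rangle-Y\langle X,Z\rangle=-T(X,Y,\bar Z).\tag{2}$$
Koszul's formula gives $2g(\nabla^g_XY,\bar Z)=X\langle Y,Z\rangle+Y\langle X,Z\rangle$. Adding $T(X,Y,\bar Z)$, we get
$$\langle\nabla_XY,Z\rangle=Y\langle X,Z\rangle,\qquad\text{that is,}\qquad \nabla_XY=D_YX.\tag{3}$$
Since $\nabla$ is metric, (3) and (2) give
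$$\langle\nabla_{\bar X}Y,Z\rangle=\bar X\langle Y,Z\rangle-\bar Z\langle Y,X\rangle=\langle Y,C(X,Z)\rangle.\tag{4}$$

Consider the real function
$$F=X\bar X|Y|^2-X\bar Y\langle Y,X\rangle-\bar XY\langle X,Y\rangle .$$
By the definition of curvature, (3) and (4),
$$\begin{aligned}
R(X,\bar X,Y,\bar Y)&=X\langle\nabla_{\bar X}Y,Y\rangle-\bar X\langle\nabla_XY,Y\rangle+|\nabla_XY|^2-|\nabla_{\bar X}Y|^2\\
&=F+|D_YX|^2-|\nabla_{\bar X}Y|^2 .
\end{aligned}\tag{5}$$
The four terms in the definition of $dT(X,\bar X,Y,\bar Y)$ form two conjugate pairs. So, by (2),
$$\begin{aligned}
\tfrac12dT(X,\bar X,Y,\bar Y)&=-\operatorname{Re}\big[\bar X\,T(X,Y,\bar Y)+\bar Y\,T(Y,X,\bar X)\big]\\
&=F+Y\bar Y|X|^2 .
\end{aligned}\tag{6}$$
Subtracting cancels $F$ and leaves
$$Y\bar Y|X|^2=|D_YX|^2-(R-\tfrac12dT)(X,\bar X,Y,\bar Y)-|\nabla_{\bar X}Y|^2 .$$
Sum this over constant fields $Y=Y_k$ that form a unitary basis at the point considered. The left side becomes $L|X|^2$. By (4),
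$$\sum_k|\nabla_{\bar X}Y_k|^2=\sum_{k,l}|\langle Y_k,C(X,Y_l)\rangle|^2=\sum_l|C(X,Y_l)|^2 .$$
By (1), the right side therefore becomes $|DX|^2-q(X)$. ∎

*Proof of Theorem 1.* Fix $x\in M$ and a unitary basis at $x$ that diagonalises $q$. Extend it to a local holomorphic frame $X_1,\dots,X_n$ with $DX_a=0$ at $x$. This is done by correcting any holomorphic extension by terms linear in the coordinates.

Let $G=(\langle X_a,X_b\rangle)$. Applying the Lemma to the nonzero constant linear combinations of the $X_a$, we find that at $x$
$$G=I,\qquad dG=0,\qquad LG=-\operatorname{diag}(q_a).$$
The dual frame $\xi^a$ has Gram matrix $\bar G^{-1}$. Let $H$ be the Gram matrix of the tensors $\xi^A=\xi^{a_1}\otimes\dots\otimes\xi^{a_{pm}}$, and put $q_A=q_{a_1}+\dots+q_{a_{pm}}$. Inversion changes the sign of the second derivatives at $x$, so the product rule gives
$$H=I,\qquad dH=0,\qquad LH=\operatorname{diag}(q_A)\qquad\text{at }x.$$

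Regard a holomorphic section of $(\Lambda^{p,0}M)^{\otimes m}$ as a tensor $s=\sum s_A\xi^A$. The $s_A$ are holomorphic and $|s|^2=\sum H_{AB}s_A\bar s_B$. Thus, at $x$,
$$L|s|^2=\sum_{A,k}|Y_ks_A|^2+\sum_Aq_A|s_A|^2 .$$
The first sum is $|Ds|^2$, because $D\xi^A=0$ at $x$. If $s_A\neq0$, then $A$ consists of $m$ blocks of $p$ distinct indices, so $q_A\ge m\sigma_p$. As $x$ was arbitrary,
$$L|s|^2\ \ge\ |Ds|^2+m\,\sigma_p|s|^2\qquad\text{on }M.\tag{7}$$

Suppose $\sigma_p\ge0$. By Hopf's maximum principle $|s|^2$ is constant. Then (7) gives $Ds=0$ and $\sigma_p|s|^2=0$. If $\sigma_p>0$ somewhere, the constant $|s|^2$ is zero. ∎

**Remark 1.** For [IP, Theorem 4.1] as stated, Hopf's principle is unnecessary. There $\sigma_n>0$ everywhere, and it suffices to evaluate (7) at a maximum of $|s|^2$.

**Remark 2.** The argument in [IP] also works under the integral hypothesis $\int_M\sigma_n\,d\mu>0$. Here $g=e^fg_G$ with $g_G$ a Gauduchon metric, and $d\mu=e^fdV_{g_G}$, so that $\int_M L\varphi\,d\mu=0$ for all smooth $\varphi$.

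This version also follows from (7). Let $s\not\equiv0$ be a holomorphic pluricanonical section and put $u=|s|^2$. Since $|\partial u|^2\le u|Ds|^2$,
$$L\log(u+\varepsilon)\ge m\,\sigma_n\,\frac{u}{u+\varepsilon}.$$
Integrate and let $\varepsilon\downarrow0$. The zero set of $s$ has measure zero, so $\int_M\sigma_n\,d\mu\le0$.

## Appendix. The classification of surfaces

Ivanov and Papadopoulos also apply their curvature identity to classify the case $n=2$, $\rho=0$ [IP, Theorem 4.9]. They quote the theorem that a surface with even $b_1$ is Kähler, and the Gauduchon–Ivanov classification of Einstein–Hermitian surfaces [GI].

For completeness, here is a proof from (2) and (3) that quotes neither. It assembles classical arguments: see [Bo] for the closedness of the Lee form, and [G3, GI] for its parallelism.

On a surface the Lee form is defined by $d\omega=\theta\wedge\omega$. Each conformal class contains a metric with $d^*\theta=0$, unique up to scale, called the Gauduchon metric [G2].

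**Theorem 2** ([IP]). *A compact connected Hermitian surface has $\rho=0$ if and only if its Gauduchon metric is either Ricci-flat Kähler or, up to scale, has universal cover $(\mathbb C^2\setminus\{0\},\,|dz|^2/|z|^2)$. In the second case $M$ is a Hopf surface, locally isometric to $\mathbb R\times S^3$, with $\nabla^g$-parallel Lee form.*

*Proof.* **Conformal invariance.** Define $\alpha$ by $\nabla(\partial_1\wedge\partial_2)=\alpha\otimes\partial_1\wedge\partial_2$, so that $d\alpha=i\rho$. Put $\ell=\log\det(g_{j\bar k})$. By (2) and (3),
$$C(X,Y)=\theta(X)Y-\theta(Y)X,\qquad \nabla_XY=D_XY-C(X,Y).$$
Taking the trace in $Y$ gives $\alpha^{1,0}=\partial\ell-\theta^{1,0}$. Since $\nabla$ is metric, $\alpha+\bar\alpha=d\ell$. Hence
$$\alpha=\partial\ell-\theta^{1,0}+\theta^{0,1}.$$
Replacing $g$ by $e^fg$ adds $2f$ to $\ell$ and $df$ to $\theta$, so it adds $df$ to $\alpha$. Thus $\rho$ is conformally invariant. Both models are locally conformal to Ricci-flat Kähler metrics, so both have $\rho=0$.

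**The Lee form is closed.** Conversely, assume $\rho=0$ and take $g$ to be Gauduchon. The $(2,0)$-part of $d\alpha=0$ says that $d\theta$ has type $(1,1)$. Also $d\theta\wedge\omega=d^2\omega=0$. So $d\theta$ is anti-self-dual, and $\int|d\theta|^2=-\int d\theta\wedge d\theta=0$.

**The Lee form is parallel.** Locally $\theta=df$. The metric $e^{-f}g$ is Kähler with $\rho=0$, hence Ricci-flat. The conformal change formula for the Ricci tensor [Be, Theorem 1.159], with $d^*\theta=0$, gives
$$\operatorname{Ric}^g=-\nabla^g\theta+\tfrac12\big(|\theta|^2g-\theta\otimes\theta\big).\tag{8}$$
Since $\theta$ is harmonic, Bochner's formula for 1-forms gives
$$\int|\nabla^g\theta|^2=-\int\operatorname{Ric}^g(\theta^\sharp,\theta^\sharp)=\tfrac12\int g(d|\theta|^2,\theta)=0.$$

**The two cases.** If $\theta=0$, then $g$ is Ricci-flat Kähler. Otherwise rescale so that $|\theta|=2$. The universal cover splits as $\mathbb R\times N$ with $\theta=-2\,dt$.

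By (8), the complete simply connected 3-manifold $N$ has $\operatorname{Ric}=2g_N$, so it is the unit sphere. The Kähler metric $e^{2t}(dt^2+g_{S^3})$ is then the Euclidean metric on $\mathbb R^4\setminus\{0\}$, with radius $e^t$. Its complex structure is parallel, hence constant. So the cover is $\mathbb C^2\setminus\{0\}$ with $g=|dz|^2/|z|^2$. ∎

## References

[AI] B. Alexandrov, S. Ivanov, *Vanishing theorems on Hermitian manifolds*, Differential Geom. Appl. 14 (2001), 251–265.

[Be] A. Besse, *Einstein Manifolds*, Springer, 1987.

[Bi] J.-M. Bismut, *A local index theorem for non Kähler manifolds*, Math. Ann. 284 (1989), 681–699.

[Bo] C. Boyer, *A note on hyperhermitian four-manifolds*, Proc. Amer. Math. Soc. 102 (1988), 157–164.

[G1] P. Gauduchon, *Fibrés hermitiens à endomorphisme de Ricci non négatif*, Bull. Soc. Math. France 105 (1977), 113–140.

[G2] P. Gauduchon, *La 1-forme de torsion d'une variété hermitienne compacte*, Math. Ann. 267 (1984), 495–518.

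[G3] P. Gauduchon, *Structures de Weyl–Einstein, espaces de twisteurs et variétés de type $S^1\times S^3$*, J. Reine Angew. Math. 469 (1995), 1–50.

[GI] P. Gauduchon, S. Ivanov, *Einstein–Hermitian surfaces and Hermitian Einstein–Weyl structures in dimension 4*, Math. Z. 226 (1997), 317–326.

[GJS] M. Garcia-Fernandez, J. Jordan, J. Streets, *Non-Kähler Calabi–Yau geometry and pluriclosed flow*, arXiv:2106.13716.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[IP] S. Ivanov, G. Papadopoulos, *Vanishing theorems and string backgrounds*, Class. Quantum Grav. 18 (2001), 1089–1110; arXiv:math/0010038.

[KW] S. Kobayashi, H. Wu, *On holomorphic sections of certain hermitian vector bundles*, Math. Ann. 189 (1970), 1–4.

[LY] K. Liu, X. Yang, *Geometry of Hermitian manifolds*, arXiv:1011.0207.

[ST] J. Streets, G. Tian, *A parabolic flow of pluriclosed metrics*, Int. Math. Res. Not. 2010, 3101–3133.

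[Y] Y. Ye, *Bismut Einstein metrics on compact complex manifolds*, arXiv:2212.04060.
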